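# Tight-binding reduction in strong magnetic fields without radial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro and Weinstein proved that a crystal of deep, radial, widely spaced wells in a strong magnetic field reduces to a tight-binding model with the same topological indices. We prove this for arbitrary compactly supported Lipschitz wells, including excited and degenerate levels, at all large spacings outside a set whose tails have exponentially small measure. The key step is a lower bound on the hopping coefficient that has the sharp Gaussian exponent and is uniform in the coupling constant. For radial wells we find the exact threshold spacing above which the Shapiro–Weinstein theorem holds and below which it fails.

## 1. Setting and results

Let $\lambda\ge1$ and $x\wedge y=x_1y_2-x_2y_1$. On $L^2(\mathbb R^2)$ put
$$H_0=(-i\nabla-\lambda A)^2,\qquad A(x)=\tfrac12(x_2,-x_1),\qquad (\tau_d\psi)(x)=e^{i\lambda x\wedge d/2}\psi(x-d).$$
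The magnetic translations $\tau_d$ commute with $H_0$.

Fix $r_0,M>0$. A *well* is a real measurable function $v$ with $|v|\le M$ that vanishes for $|x|>r_0$. It is a *Lipschitz well* if its Lipschitz constant is also at most $M$. Wells may depend on $\lambda$. For an $a$-separated set $\mathbb G\subset\mathbb R^2$ with $a>2r_0$, let
$$V_n=\lambda^2v(\cdot-n),\qquad V=\sum_{n\in\mathbb G}V_n,\qquad h=H_0+V_0,\qquad H=H_0+V.$$
A field of strength $b\lambda$, for any fixed $b>0$, reduces to this case by rescaling lengths and $v$. The *hopping coefficient* of a normalized eigenfunction $\varphi$ of $h$ is
$$\rho(d)=\langle\varphi,V_0\tau_d\varphi\rangle .$$

### 1.1 Previous results

**Radial wells.** Shapiro and Weinstein [SW] assume that $v\le0$ is radial, with a radial and uniformly isolated ground state of energy $E$. They also assume that distances in $\mathbb G$ larger than the minimal distance $a$ stay away from $a$. For $a$ above an unspecified constant, they prove norm resolvent convergence of $(H-E)/\rho$ to a nearest-neighbour model, and equality of the bulk and edge indices. They state the nonradial case as an open problem.

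Their proof needs the lower bound on $\rho$ from [FSW1], later sharpened in [HK, Mo]. Finitely many radial wells are treated in [HKS], and disc-shaped obstacles in [FM].

**Nonradial wells.** Here the hopping coefficient can vanish [FSW2, B+]. To my knowledge, the best lower bounds are the following. Both concern ground states and need $b$ to be small.

- [FSW3]: for $C^3$ wells with a unique nondegenerate minimum and fixed large $|d|$, one has $|\rho|\ge\exp(-\lambda^{1+\epsilon})$ outside a set of $\lambda$ of density zero.
- [FKSW]: for smooth wells and *fixed* $\lambda$, one has $|\rho(d)|\ge\exp(-b\lambda|d|^2/4-C|d|^{1+\epsilon})$ outside a set of $|d|$ of density zero. The constants depend on $\lambda$.

Neither bound suffices for a tight-binding reduction as $\lambda\to\infty$. The open questions in [FSW3] ask for a bound $e^{-C\lambda}$, for the removal of the smallness of $b$, and for an extension of [SW] to generic wells.

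### 1.2 The lower bound

Fix $\ell\in(1,\sqrt2]$ and put $\delta=(\ell^2-1)/16$. Unless stated otherwise, the positive constants $C,c,a_0$ depend only on $r_0,M,\ell$.

**Theorem A.** Let $v$ be a Lipschitz well, $\lambda\ge1$, and $\varphi$ any normalized eigenfunction of $h$ with eigenvalue $E\le0$. For every unit vector $\omega$ and every $R\ge C$ there are real numbers $t_1,\dots,t_n$, with $n\le C\lambda R$, such that
$$e^{-C\lambda R}\prod_{j=1}^n\min\Big(1,\frac{|t-t_j|}R\Big)\le e^{\lambda t^2/4}|\rho(t\omega)|\le e^{C\lambda R}\qquad(R\le t\le2R).\tag{1}$$
Consequently, for all $L\ge0$,
$$\big|\{t\in[R,2R]:|\rho(t\omega)|<e^{-\lambda(t^2/4+Lt)}\}\big|\le CRe^{-cL}.\tag{2}$$

Even for fixed $\lambda$ this improves [FKSW]. It allows every $b$. Taking $L=C\log R$ replaces $|d|^{1+\epsilon}$ by $|d|\log|d|$, with an exceptional set of finite measure.

### 1.3 The reduction

Choose orthonormal eigenfunctions $\varphi_1,\dots,\varphi_N$ of $h$ that span a spectral subspace, with eigenvalues $E_1,\dots,E_N\le0$. Let $\gamma$ be the minimum of $1$ and the distance from $\{E_i\}$ to the rest of $\operatorname{spec}h$. Write $\varphi_{ni}=\tau_n\varphi_i$, and let $\rho$ be the hopping coefficient of $\varphi_1$.

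Define $\Phi:\ell^2(\mathbb G;\mathbb C^N)\to L^2$ by $\Phi c=\sum c_{ni}\varphi_{ni}$. As in [SW], put $J=(\Phi^*\Phi)^{-1/2}\Phi^*$. Let $(Dc)_{ni}=E_ic_{ni}$, and let
$$T_{ni,mj}=\tfrac12\langle\varphi_{ni},(V_n+V_m)\varphi_{mj}\rangle\quad(n\ne m),\qquad T_{ni,nj}=0.$$
The eigenvalue equation and the identity $\tau_m=e^{i\lambda n\wedge m/2}\tau_n\tau_{m-n}$ give
$$T_{n1,m1}=e^{i\lambda n\wedge m/2}\rho(m-n)\qquad(n\ne m).$$

Let $T^\ell$ retain only the entries with $|n-m|<\ell a$. For square, triangular and honeycomb lattices these are exactly the nearest-neighbour entries. The same is true for the sets allowed in [SW] when $\ell$ is close to $1$. Given a real scale $\mu\neq0$, set
$$\widetilde H=(H-E_1)/\mu,\qquad H^{\rm TB}=(D-E_1+T^\ell)/\mu .$$

**Definition.** The *reduction holds with error* $\varepsilon\le\frac12$ if there is an isometry $U$ from $\ell^2(\mathbb G;\mathbb C^N)$ onto a spectral subspace of $H$ such that $|\widetilde H|\ge1/\varepsilon$ on $(\operatorname{Ran}U)^\perp$ and
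$$\|U-\Phi\|\le\varepsilon,\qquad\|U-J^*\|\le\varepsilon,\qquad\|U^*\widetilde HU-H^{\rm TB}\|\le\varepsilon .$$

This implies the three conclusions of [SW]. To state them, let $u(x)=(x_1+ix_2)/|x|$, with $u(0)=1$, and let $\Lambda=\mathbf 1_{x_1\ge0}$. These functions act by multiplication on both spaces. Write $\operatorname{Ind}(P,Y)$ for the Fredholm index of $PYP+1-P$.

**Proposition 1.** Suppose the reduction holds with error $\varepsilon$, and let $1\le K\le1/(2\varepsilon)$.

1. (Resolvents.) If $|z|\le K$ and $\operatorname{dist}(z,\operatorname{spec}H^{\rm TB})\ge1/K$, then
$$\|(\widetilde H-z)^{-1}-J^*(H^{\rm TB}-z)^{-1}J\|\le6K^2\varepsilon.$$
2. (Bulk.) Let $I\subset(-1/\varepsilon,1/\varepsilon)$ be an interval whose endpoints are at distance at least $1/K$ from $\operatorname{spec}H^{\rm TB}$. If $K\varepsilon$ is below an absolute constant, then $\operatorname{Ind}(\mathbf 1_I(\widetilde H),u)$ and $\operatorname{Ind}(\mathbf 1_I(H^{\rm TB}),u)$ exist and agree.
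3. (Edge.) Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi^2-\chi$ compactly supported. Suppose $\mathbf 1_{|n_1|\le L}(\chi^2-\chi)(H^{\rm TB})$ is compact for every $L$; the edge hypothesis of [SW] implies this. If $\varepsilon$ is small in terms of $\chi$, then $\operatorname{Ind}(\Lambda,e^{-2\pi i\chi(\widetilde H)})$ and $\operatorname{Ind}(\Lambda,e^{-2\pi i\chi(H^{\rm TB})})$ exist and agree.

Call a spacing $a$ *good* in direction $\omega$ if $|\rho(a\omega)|\ge e^{-(1/4+\delta)\lambda a^2}$, and *bad* otherwise.

**Theorem B (main theorem).** There is $a_0$ such that the following holds for every Lipschitz well, every $\lambda\ge1$, every choice of orbitals with $\gamma\ge e^{-\lambda}$, and every direction $\omega$.

1. For $R\ge a_0$, the bad spacings in $[R,\infty)$ have measure at most $Ce^{-cR}$. For every $\beta$, at most a fraction $C/R$ of the $a\in[R,2R]$ with $\lambda a^2\in2\beta+4\pi\mathbb Z$ are bad.
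2. Let $a\ge a_0$ be good, and let $\mathbb G$ be any $a$-separated set containing two points that differ by $a\omega$. Then the reduction holds at scale $\mu=\pm|\rho(a\omega)|$ with error $\varepsilon=e^{-2\delta\lambda a^2}$.

**Remarks.**

- The gap condition does not restrict the well. By §2, $h$ has at most $C\lambda^4$ nonpositive eigenvalues. So for large $\lambda$, every eigenvalue below $-1$ lies in a cluster of width at most $C\lambda^4e^{-\lambda}$ with $\gamma\ge e^{-\lambda}$.
- For $\mathbb G=\{0,a\omega\}$ and $N=1$, the theorem gives the double-well splitting $2|\rho(a\omega)|(1+O(\varepsilon))$.
- The bad set depends on $\lambda$, and I do not show that it shrinks as $\lambda\to\infty$. Unlike [FSW3], the result therefore says nothing about one prescribed spacing.
- It does cover most fixed spacings. Given $\lambda_j\to\infty$, let $\theta(a)$ be the lower density of the $j$ for which $a$ is bad. Fatou's lemma gives $\int_R^\infty\theta\le Ce^{-cR}$. Hence, outside a set of measure $Ce^{-cR/2}$, each $a\ge R$ is good along a subsequence of upper density at least $1-e^{-cR/2}$.

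**Corollary C.** In Theorem B take $N=1$ and $\mathbb G=a\mathbb Z^2$. Let $a\ge a_0$ be good in both axis directions, with $\lambda a^2\in2\beta+4\pi\mathbb Z$.

1. If $v$ is invariant under a quarter turn, then $\mu=\rho((a,0))$ is real. At this scale $H^{\rm TB}$ is exactly the Harper operator of [SW], with entries $e^{i\beta n\wedge m}$ for neighbouring $n,m\in\mathbb Z^2$.
2. If $\beta=\pi/3$, then $H$ has an isolated part of its spectrum with bulk index $\pm1$. No symmetry of $v$ is needed.

### 1.4 The sharp threshold for radial wells

Let $v\le0$ be a fixed nonzero radial well, not necessarily continuous, and let $r_0$ be the radius of its essential support. Take $N=1$ and let $\varphi_1$ be the ground state. Assume that it is radial and that $\gamma\ge e^{-o(\lambda)}$. The hypotheses of [SW] imply this. Put
$$S(r)=\int_0^r\sqrt{s^2/4+\|v\|_\infty}\,ds .$$

**Theorem D.** The equation $2S(a-r_0)=S(a)$ has a unique root $a_*>2r_0$, and $a_*<(2+\sqrt2)r_0$. Use the scale $\mu=\rho((a,0))$, which is negative.

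1. If $a>a_*$, the reduction holds for large $\lambda$ with error $e^{-c\lambda}$, where $c=c(v,a,\ell)>0$. This is uniform over all $a$-separated sets $\mathbb G$, which may be random or depend on $\lambda$.
2. If $2r_0<a<a_*$, it fails for every fixed $\mathbb G$ whose distances have infimum $a$. More precisely, $(\widetilde H-i)^{-1}-J^*(H'_\lambda-i)^{-1}J$ does not tend to $0$ in norm along any sequence $\lambda\to\infty$, for any uniformly bounded self-adjoint family $H'_\lambda$.

The inequality $2S(a-r_0)>S(a)$ appears in [Mo] as a sufficient condition for the splitting formula for two smooth nondegenerate wells. What is new is its sufficiency for crystals and rough wells, and the converse. The failure is caused by on-site energy shifts. It therefore does not conflict with results on splittings such as [HKS], which do not see a common shift. The case $a=a_*$ is not treated.

## 2. Preliminaries

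Mehler's formula reads
$$e^{-tH_0}(x,y)=\frac{\lambda e^{i\lambda x\wedge y/2}}{4\pi\sinh\lambda t}\,e^{-\frac\lambda4\coth(\lambda t)|x-y|^2}.$$
For $E\le\frac12$, the resolvent $G_E=(H_0-E)^{-1}$ has norm at most $2$. Substituting $\coth\lambda t=1+2s$ shows that its kernel is $e^{i\lambda x\wedge y/2}g(|x-y|)$, where
$$g(r)=\frac1{4\pi}\int_0^\infty e^{-\lambda r^2(1+2s)/4}\Big(\frac s{1+s}\Big)^{\alpha}\frac{ds}s,\qquad\alpha=\frac12-\frac E{2\lambda}\ge\frac14.\tag{3}$$
Thus $g$ is holomorphic in $r^2$ for $\operatorname{Re}r^2>0$, and
$$|g(r)|\le C(\operatorname{Re}r^2)^{-1/4}e^{-\lambda\operatorname{Re}r^2/4}.\tag{4}$$

A normalized eigenfunction with eigenvalue $E\le0$ has $E\ge-M\lambda^2$ and $\varphi=-G_EV_0\varphi$. By (4) and Cauchy–Schwarz,
$$|\varphi(x)|\le C\lambda^2e^{-\lambda(|x|-r_0)_+^2/4},\qquad|\rho(d)|\le C\lambda^4e^{-\lambda(|d|-2r_0)_+^2/4}.\tag{5}$$
Interior elliptic estimates give Gaussian decay of the local $H^2$ norms of $\varphi$ as well. This justifies the integrations by parts below.

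Let $\mathbf 1_n$ be the indicator of the disc $|x-n|\le r_0$. By the Birman–Schwinger principle and (4), the number of nonpositive eigenvalues of $h$ is at most
$$\|M\lambda^2\mathbf 1_0G_0\mathbf 1_0\|_{\rm HS}^2\le C\lambda^4.$$

Finally, let $n\in\mathbb G$, $0\le s\le2r_0$ and $a\le r\le2a$. The shell $r+ja\le|m-n|<r+(j+1)a$ contains at most $C(j+1)$ points of $\mathbb G$. Hence
$$\sum_{m\in\mathbb G:\,|m-n|\ge r}e^{-\lambda(|m-n|-s)^2/4}\le Ce^{-\lambda(r-s)^2/4}.\tag{6}$$

## 3. Two lemmas on holomorphic functions

The first lemma is a form of Cartan's classical estimate.

**Lemma 2.**

(a) Let $\mathcal K$ be a compact subset of a bounded simply connected domain $\mathcal O$. Let $F$ be holomorphic on $\mathcal O$, with $|F|\le e^\nu$ and $\max_{\mathcal K}|F|\ge e^{-\nu}$, where $\nu\ge1$. Then there are $n\le C\nu$ points $z_j$ such that
$$|F(z)|\ge e^{-C\nu}\prod_j\min(1,|z-z_j|)\quad\text{on }\mathcal K.$$
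Here $C$ depends only on $\mathcal K$ and $\mathcal O$.

(b) If $\Pi(t)=\prod_{j=1}^n\min(1,|t-z_j|)$, $n\le n_0$ and $L\ge0$, then
$$|\{t\in[1,2]:\Pi(t)<e^{-Ln_0}\}|\le3e^{-L/2}.$$

*Proof.* (a) A Riemann map is bi-Lipschitz on compact sets. So we may assume that $\mathcal O$ is the unit disc and $\mathcal K\subset\{|z|\le r\}$. Fix $r'\in(r,1)$, and let $\mathcal B$ be the Blaschke product of the $n$ zeros $z_j$ of $F$ in $|z|\le r'$. The maximum principle gives $|F/\mathcal B|\le e^\nu$.

On $|z|\le r$ each factor of $\mathcal B$ has modulus at most some $\theta<1$. Hence $e^{-\nu}\le\theta^ne^\nu$, which gives $n\le C\nu$.

The function $\nu-\log|F/\mathcal B|$ is nonnegative and harmonic on $|z|<r'$, and is at most $2\nu$ somewhere on $\mathcal K$. By Harnack's inequality it is at most $C\nu$ on $\mathcal K$. Each factor of $\mathcal B$ has modulus at least $|z-z_j|/2$, so (a) follows.

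(b) We may assume $n\ge1$. The AM–GM inequality gives $\Pi^{-1/2n}\le\frac1n\sum_j\max(1,|t-z_j|^{-1/2})$. The right side has integral at most $3$ over $[1,2]$. Apply Chebyshev's inequality. ∎

Let $\Sigma=\{|\arg z|\le2\pi/3\}\cup\{0\}$. The next lemma uses that the opening of $\Sigma$ exceeds $\pi$.

**Lemma 3.** Let $F$ be entire, with $|F(z)|\le e^{\nu(1+|z|)}$ on $\Sigma$ and $|F(1)|\ge e^{-\nu}$, where $\nu>0$. For every $R\ge2$ there is $z$ with $|z-R|\le R/2$ and $|F(z)|\ge e^{-C\nu R}$. Here $C$ is absolute.

*Proof.* On $|\phi|\le2\pi/3$ we have $1+2\cos\phi\le C_0\cos(3\phi/4)$. Indeed, both sides are positive inside and have simple zeros at the endpoints. With $\zeta=z^{3/4}$ this says
$$|z|+2\operatorname{Re}z\le C_0|\zeta|^{1/3}\operatorname{Re}\zeta.$$
Put $L=R^{3/4}$. On the disc $|\zeta-L|<L$, the function
$$\Psi(\zeta)=\big(1-2\operatorname{Re}z+C_0(2L)^{1/3}\operatorname{Re}\zeta\big)-\nu^{-1}\log|F(z)|$$
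is superharmonic. The bracket is at least $1+|z|$, so $\Psi\ge0$. Also $\Psi(1)\le CL^{1/3}$.

Let $m$ be the minimum of $\Psi$ on $|\zeta-L|=L/4$. The minimum principle on the annulus $L/4<|\zeta-L|<L$ gives
$$\Psi(1)\ge m\,\frac{\log(L/(L-1))}{\log4}\ge\frac m{L\log4}.$$
So $m\le CL^{4/3}=CR$. At a minimum point, $\log|F(z)|\ge-\nu m$ and $|z/R-1|\le\frac13(5/4)^{1/3}<\frac12$. ∎

## 4. Proof of Theorem A

Analytic continuation in the separation, used in Step 5, comes from [FKSW]. There the starting value is obtained by perturbation from $b=0$. Steps 1–4 replace that argument by one that is uniform in $\lambda$. They show that the Laplace transform of $\rho$ is, up to a small error, a product of two entire functions. Each factor describes a tail of $\varphi$ and can be bounded below separately.

By rotation, assume $\omega=(0,1)$. In Steps 1–4 we write points as $(x,y)$. Put $\psi=e^{-i\lambda xy/2}\varphi$ and $f=-V_0\psi$. Then
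$$(-\partial_x^2+\mathcal P^2-E)\psi=f,\qquad\mathcal P=-i\partial_y+\lambda x,\qquad\|f\|_1\le C\lambda^2 .$$
In this gauge $\tau_{t\omega}$ is an ordinary translation, so
$$\rho(t\omega)=-\iint\overline{f(x,y)}\,\psi(x,y-t)\,dx\,dy.\tag{7}$$

### Step 1. The tails of $\psi$ are not too small

We claim that there are constants $x_0,C_1$ such that, for both signs,
$$\iint_{r_0+1\le\pm x\le x_0}|\psi|^2\ge e^{-C_1\lambda}.\tag{8}$$
This is the only place where the Lipschitz condition is used. The proof is a weighted virial argument in the spirit of Froese and Herbst [FH].

Let $Z(s)=\|e^{\lambda sx}\psi\|^2$ and $\phi=Z(s)^{-1/2}e^{\lambda sx}\psi$. Then
$$-\phi_{xx}+2\lambda s\phi_x+(\mathcal P^2+V_0-E-\lambda^2s^2)\phi=0.$$
Pair this equation with $\phi$ and with $\phi_x$, and take real parts:
$$\|\phi_x\|^2+\|\mathcal P\phi\|^2\le\lambda^2(s^2+M),\qquad4\lambda s\|\phi_x\|^2=2\lambda\langle\phi,\mathcal P\phi\rangle+\langle\phi,(\partial_xV_0)\phi\rangle .$$
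Hence $\|\phi_x\|^2\le C\lambda$ for $s\ge1$. By Heisenberg's inequality,
$$(\log Z)''(s)=4\lambda^2\operatorname{Var}_{|\phi|^2}(x)\ge\lambda^2/\|\phi_x\|^2\ge c\lambda\qquad(s\ge1).$$
Moreover $\log Z$ is convex, $\log Z(0)=0$, and $(\log Z)'(0)\ge-C\lambda$ by (5). Therefore
$$\log Z(s)\ge c\lambda(s-1)^2-C\lambda s\qquad(s\ge1).$$

Fix a constant $s_0$ with $Z(s_0)\ge3e^{2\lambda s_0(r_0+1)}$. The region $x\le r_0+1$ contributes at most $e^{2\lambda s_0(r_0+1)}$ to $Z(s_0)$. By (5), the region $x\ge x_0$ contributes at most $1$ if $x_0$ is a large constant. So the strip between them contributes at least $1$. This proves (8) for the plus sign. The symmetry $(x,y)\mapsto(-x,-y)$ gives the minus sign.

### Step 2. Factorization

Here $\frac12\le\alpha\le C\lambda$, with $\alpha$ as in (3). Define the entire functions
$$q(z)=\int_0^\infty s^{\alpha-1}e^{-\lambda s^2/4-\lambda zs}\,ds,\qquad p(z)=e^{-\lambda z^2/2}q(z).$$
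Integration by parts gives $-q''+2\lambda zq'=-2\lambda\alpha q$. Equivalently, $-p''+\lambda^2z^2p=Ep$.

For each $K$ we have
$$|q(z)|\le e^{C_K\lambda}\qquad\text{if }\operatorname{dist}(z,\Sigma)\le K.\tag{9}$$
To see this, take $z'\in\Sigma$ with $|z-z'|\le K$ and rotate the contour to $\arg s=-\frac14\arg z'$. On this ray $\operatorname{Re}s^2\ge|s|^2/2$ and $\operatorname{Re}(z's)\ge0$. Thus
$$|q(z)|\le\int_0^\infty r^{\alpha-1}e^{-\lambda r^2/8+\lambda Kr}dr\le e^{C_K\lambda}.$$

The Wronskian of $p(z)$ and $p(-z)$ is $W=-2q(0)q'(0)$. It lies in $[e^{-C\lambda},e^{C\lambda}]$; for the lower bound, restrict both integrals to $[1,2]$.

Write $\hat f(x,k)=\int e^{i\lambda ky}f(x,y)\,dy$, and likewise for $\psi$. Put $f^\#(x,k)=\overline{\hat f(x,\bar k)}$. For real $k$,
$$(-\partial_x^2+\lambda^2(x-k)^2-E)\hat\psi=\hat f.\tag{10}$$
The Green function of (10) is
$$W^{-1}p(\max(x,x')-k)\,p(k-\min(x,x'))=W^{-1}p(x-k)p(k-x')+\mathbf 1_{x<x'}\,\kappa_k(x,x').$$
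Here $\kappa_k(\cdot,x')$ solves the homogeneous equation, with value $0$ and derivative $1$ at $x'$. It is entire in $k$. By Gronwall's inequality, $|\kappa_k(x,x')|\le e^{C\lambda(1+|k|)}$ for $|x|,|x'|\le r_0$.

Define the entire functions
$$F_+(k)=\int\hat f(x,k)\,p(k-x)\,dx,\qquad F_-(k)=\int f^\#(x,-k)\,p(k+x)\,dx.$$
For real $k$, (7) gives $-\int\rho(t\omega)e^{-i\lambda kt}dt=\int f^\#(x,k)\hat\psi(x,k)\,dx$. Inserting the Green function, we obtain
$$-\int_{\mathbb R}\rho(t\omega)e^{-i\lambda kt}\,dt=W^{-1}F_+(k)F_-(-k)+\mathcal E(k),\tag{11}$$
where
$$\mathcal E(k)=\iint_{x<x'}f^\#(x,k)\,\kappa_k(x,x')\,\hat f(x',k)\,dx\,dx'.$$
All terms are entire, the left side by (5). So (11) holds on $\mathbb C$, and $|\mathcal E(k)|\le e^{C\lambda(1+|k|)}$.

Put $\mathcal A_\pm(k)=e^{\lambda k^2/2}F_\pm(k)$. By (9),
$$|\mathcal A_\pm(k)|\le e^{C_K\lambda(1+|k|)}\qquad\text{if }\operatorname{dist}(k,\Sigma)\le K.\tag{12}$$

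### Step 3. A lower bound for each factor at one point

For real $k$ the Green function gives
$$\hat\psi(x,k)=\begin{cases}W^{-1}p(x-k)\,F_+(k),&x>r_0,\\[2pt]W^{-1}p(k-x)\,\overline{F_-(-k)},&x<-r_0.\end{cases}\tag{13}$$

Apply Plancherel's theorem in $y$ to (8), with the plus sign. We first discard large frequencies. If $|k|\ge x_0+1+L$, then by (10) the function $m=|\hat\psi(\cdot,k)|^2$ satisfies $m''\ge\lambda^2L^2m$ on $(r_0,x_0+1)$. Hence, for $r_0+1\le x\le x_0$ and $0\le s\le1$,
$$m(x+s)+m(x-s)\ge2m(x)\cosh(\lambda Ls).$$
Integrating in $s$ gives $m(x)\le\frac{\lambda L}{2\sinh\lambda L}\int_{\mathbb R}m$. So these frequencies contribute at most $\frac{x_0\lambda L}{2\sinh\lambda L}$ to (8). For a large constant $L$ this is at most $\frac12e^{-C_1\lambda}$.

Therefore $|\hat\psi(x,k)|\ge e^{-C\lambda}$ for some $x\in[r_0+1,x_0]$ and some real $k$ with $|k|\le C$. The same argument applies to the left strip. By (13) and (9), there are real numbers $k_\pm$ with
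$$|k_\pm|\le C,\qquad|\mathcal A_\pm(k_\pm)|\ge e^{-C\lambda}.\tag{14}$$

### Step 4. A lower bound for $\rho$ at one point on every scale

By (12) and (14), Lemma 3 applies to $z\mapsto\mathcal A_\pm(z-1+k_\pm)$ with $\nu=C\lambda$. So for large $R$, each function $z\mapsto\mathcal A_\pm(Rz)$ has modulus at least $e^{-C\lambda R}$ somewhere in $|z-1|\le\frac23$.

By (12), these functions are bounded by $e^{C\lambda R}$ on
$$\mathcal O=\{\tfrac14<|z|<4,\ |\arg z|<2\pi/3\}.$$
Apply both parts of Lemma 2, with $\mathcal K=\{|z-1|\le\frac23\}\cup i[1,2]\cup(-i)[1,2]$. For each sign, we get $|\mathcal A_\pm(\pm is)|\ge e^{-C\lambda R}$ for all $s\in[R,2R]$ outside a set of measure at most $R/3$. Choose an $s$ that works for both signs.

Put $\mathcal N(t)=e^{\lambda t^2/4}\rho(t\omega)$. Take $k=is$ in (11) and divide by $e^{\lambda s^2}$. For large $R$,
$$\Big|\int\mathcal N(t)e^{-\lambda(t-2s)^2/4}dt\Big|\ge W^{-1}|\mathcal A_+(is)\mathcal A_-(-is)|-e^{C\lambda R-\lambda R^2}\ge e^{-C\lambda R}.$$
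By (5), $|\mathcal N(t)|\le e^{C\lambda(1+|t|)}$ on $\mathbb R$. So the region $|t-2s|\ge R$ contributes at most $e^{-\lambda R^2/8}$ to the integral. It follows that
$$\max_{[R,5R]}|\mathcal N|\ge e^{-C\lambda R}.\tag{15}$$

### Step 5. Conclusion

Return to the original gauge, with $x,y\in\mathbb R^2$. From $\varphi=-G_EV_0\varphi$ we get
$$\rho(t\omega)=-\iint\overline{(V_0\varphi)(x)}\,e^{i\lambda(x\wedge y+t(x+y)\wedge\omega)/2}\,g(|x-y-t\omega|)\,(V_0\varphi)(y)\,dx\,dy.$$
On the support of the integrand, $|x-y-t\omega|^2$ is a polynomial in $t$ of the form $t^2+O(1+|t|)$. By (4), for large $R$ the function $z\mapsto\mathcal N(Rz)$ extends holomorphically to $\{\frac12<|z|<6,\ |\arg z|<\pi/8\}$ and is bounded there by $e^{C\lambda R}$.

Now (15) and Lemma 2(a), with $\mathcal K=[1,5]$, give (1) with $t_j=R\operatorname{Re}z_j$. Lemma 2(b) then gives (2). ∎

## 5. The effective Hamiltonian

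This section is a version of the interaction-matrix method of Helffer–Sjöstrand [HS] and Carlsson [Ca], with explicit dependence on $a$ and $\gamma$. It applies to any well. Write $A\lesssim B$ for $A\le C\lambda^CB$, so that $N\lesssim1$. Put
$$\eta=e^{-\lambda(a-2r_0)^2/4},\qquad\Omega=\bigcup_i(E_i-\gamma/2,E_i+\gamma/2),\qquad P=\mathbf 1_\Omega(H).$$
Let $X$ record the parts of each orbital that lie in the other wells:
$$Xc=\sum_{m,j}c_{mj}\sum_{n\ne m}\mathbf 1_n\varphi_{mj}.$$

**Proposition 4.** There is $C_2$ with the following property. If $C_2\lambda^{C_2}\eta\le\gamma^2$, then $Q=\Phi^*P\Phi$ satisfies $\|Q-1\|\lesssim\eta$, and $U=P\Phi Q^{-1/2}$ is an isometry onto $\operatorname{Ran}P$. Moreover,
$$\|U-\Phi\|+\|U-J^*\|\lesssim\eta/\gamma,\qquad\|U^*HU-D-T\|\lesssim\eta^2/\gamma .$$

*Proof.* **Matrix bounds.** By (5), (6) and Schur's test, $\|X\|+\|T\|\lesssim\eta$. Next,
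$$\langle\varphi_{ni},\varphi_{mj}\rangle=\langle V_n\varphi_{ni},G_{E_i}G_{E_j}V_m\varphi_{mj}\rangle.$$
The kernel of $G_{E_i}G_{E_j}$ is bounded by $\int_0^\infty t\,|e^{-tH_0}(x,y)|\,dt\le Ce^{-\lambda|x-y|^2/4}$. Hence $\|\Phi^*\Phi-1\|\lesssim\eta$.

**Algebra.** We have $H\Phi=\Phi D+VX$, first on finitely supported vectors and then everywhere because $H$ is closed. Let $\pi_i$ project onto the $i$-th orbital component. Then
$$Z:=(1-P)\Phi=\sum_i(H-E_i)^{-1}(1-P)VX\pi_i,\qquad\|Z\|\lesssim\|X\|/\gamma .$$
Since $Q=\Phi^*\Phi-Z^*Z$, the bounds on $Q-1$, $U-\Phi$ and $U-J^*$ follow.

Write $\operatorname{Re}Y=(Y+Y^*)/2$. Comparing matrix entries gives $\operatorname{Re}(\Phi^*VX)=T+X^*VX$. The operator
$$\Phi^*PH\Phi=QD+\Phi^*VX-Z^*VX$$
is self-adjoint, so it equals its real part. Therefore
$$U^*HU=\operatorname{Re}(Q^{1/2}DQ^{-1/2})+Q^{-1/2}(T+B)Q^{-1/2},\qquad B=X^*VX-\operatorname{Re}(Z^*VX),\tag{16}$$
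and $\|B\|\lesssim\|X\|^2/\gamma$.

The term of $Q^{1/2}DQ^{-1/2}$ that is linear in $Q-1$ is $\frac12[Q-1,D]$, which has zero real part. Thus (16) gives $\|U^*HU-D-T\|\lesssim\eta^2/\gamma$.

**Surjectivity.** Let $E\le\frac12$ be at distance at least $\gamma/2$ from $\operatorname{spec}h\setminus\{E_i\}$. We claim that for $\psi$ in the domain of $H$,
$$\operatorname{dist}(\psi,\operatorname{Ran}\Phi)\lesssim\gamma^{-1}\big(\|(H-E)\psi\|+\eta\|\psi\|\big).\tag{17}$$

Put $w=(H-E)\psi$ and $\psi_n=-G_EV_n\psi$, so that $\psi=G_Ew+\sum_n\psi_n$. Then
$$\xi_n:=(H_0+V_n-E)\psi_n=-V_n\Big(G_Ew+\sum_{m\ne n}\psi_m\Big).$$
By (4), $\|\mathbf 1_nG_E\mathbf 1_m\|\le Ce^{-\lambda(|n-m|-2r_0)^2/4}$ for $n\ne m$. With (6), this gives
$$\Big(\sum_n\|\xi_n\|^2\Big)^{1/2}\lesssim\|w\|+\eta\|\psi\|.$$

Let $P_n$ project onto $\operatorname{span}_i\{\varphi_{ni}\}$, and put $\psi_n'=(1-P_n)\psi_n$. The spectral theorem for $H_0+V_n$ gives $\|\psi_n'\|\le2\|\xi_n\|/\gamma$. Also
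$$\psi'_n=G_E(\xi_n-P_n\xi_n-V_n\psi'_n).$$
The functions $\xi_n-V_n\psi_n'$ have disjoint supports, and $\|\sum P_n\xi_n\|\le\|\Phi\|(\sum\|\xi_n\|^2)^{1/2}$. So $\sum\psi_n'$ converges, with norm $\lesssim\gamma^{-1}(\sum\|\xi_n\|^2)^{1/2}$. Since $\psi-G_Ew-\sum\psi'_n$ lies in the closed space $\operatorname{Ran}\Phi$, (17) follows.

Now partition $\Omega$ into at most $2N/\eta$ pieces of diameter at most $\eta$. Decompose $\psi\in\operatorname{Ran}P$ spectrally and apply (17) to each piece. Cauchy–Schwarz gives
$$\operatorname{dist}(\psi,\operatorname{Ran}\Phi)\lesssim\gamma^{-1}\eta^{1/2}\|\psi\|.$$
For large $C_2$ this distance is at most $\frac12\|\psi\|$. If $\psi\in\operatorname{Ran}P$ is orthogonal to $\operatorname{Ran}U$, then it is orthogonal to $\operatorname{Ran}\Phi$, and hence $\psi=0$. ∎

The proof of (17) also works with no orbitals selected, that is, with $P_n=0$. It then shows, under the same smallness condition, that
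$$\operatorname{spec}H\cap(-\infty,\ \inf\operatorname{spec}h-\gamma/2]=\emptyset.\tag{18}$$

## 6. The main theorem and its consequences

### Proof of Theorem B

**Part 1.** Apply (2) with $L=\delta R$ and sum over dyadic intervals. This gives the measure bound.

There are at least $c\lambda R^2$ points $a\in[R,2R]$ with $\lambda a^2\in2\beta+4\pi\mathbb Z$. They are $\sigma$-separated, where $\sigma=\pi/(\lambda R)$. At most $3n\le C\lambda R$ of them lie within $\sigma$ of some $t_j$.

Let $a$ be any other bad one. For $|t-a|\le\sigma/2$, the product in (1) is at most $(3/2)^n$ times its value at $a$. It is therefore at most $e^{C\lambda R-\delta\lambda R^2}$. These intervals have disjoint interiors, and at least half of each lies in $[R,2R]$. By Lemma 2(b) there are at most $CRe^{-cR}/\sigma\le C\lambda R$ of them. This proves part 1.

**Part 2.** Since $\gamma\ge e^{-\lambda}$, Proposition 4 applies when $a_0$ is large. By (5) and (6),
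$$\|T-T^\ell\|\lesssim e^{-\lambda(\ell a-2r_0)^2/4}.$$
Using $\ell^2\le2$ and $\ell^2/4=1/4+4\delta$, we get
$$\|U^*HU-D-T^\ell\|\le e^{-\lambda(\ell^2a^2/4-Ca)}\le e^{-(1/4+3\delta)\lambda a^2}\le\varepsilon|\mu|.$$

Each of $\|U-\Phi\|$, $\|U-J^*\|$ and $2|\mu|/\gamma$ is $\lesssim\eta/\gamma$. Each is therefore at most $e^{-\lambda a^2/8}\le\varepsilon$. Finally, $|H-E_1|\ge\gamma/2$ on $(\operatorname{Ran}U)^\perp$, so $|\widetilde H|\ge1/\varepsilon$ there. ∎

### Proof of Proposition 1

Put $\widehat H=U^*\widetilde HU$.

**Resolvents.** On $(\operatorname{Ran}U)^\perp$ the resolvent has norm at most $2\varepsilon$. On $\operatorname{Ran}U$ it equals $U(\widehat H-z)^{-1}U^*$. Replacing $\widehat H$ by $H^{\rm TB}$ costs at most $2K^2\varepsilon$. Replacing $U$ by $J^*$ costs at most $2K\varepsilon$.

For the indices we use, as in [SW], stability under small and compact perturbations. An operator that is unitary modulo compacts stays Fredholm, with the same index, after adding a compact operator and an operator of norm less than $1$.

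By (5) and Schur's test, for a bounded function $F$ and a set $\mathcal S\subset\mathbb G$,
$$\|(F\Phi-\Phi F)\mathbf 1_{\mathcal S}\|\le C_\lambda\sup_{n\in\mathcal S,\ x\in\mathbb R^2}|F(x)-F(n)|\,e^{-|x-n|}.\tag{19}$$

**Bulk.** We have $|u(x)-u(n)|\le2|x-n|/|n|$. By (19) with $\mathcal S=\{|n|>L\}$ and $L\to\infty$, the operator $u\Phi-\Phi u$ is compact. Hence
$$U^*uU=u+\text{compact}+O(\varepsilon).$$

Let $p_0=\mathbf 1_I(H^{\rm TB})$ and $p_1=\mathbf 1_I(\widehat H)$. Since $H^{\rm TB}$ has finite range, $[u,H^{\rm TB}]$ is compact. So is $[u,p_0]$, because $\mathbf 1_I$ is continuous on $\operatorname{spec}H^{\rm TB}$. Thus $p_0up_0+1-p_0$ is unitary modulo compacts.

Integrating the resolvent identity along the vertical lines through the endpoints of $I$ gives $\|p_1-p_0\|=O(K\varepsilon)$. Therefore $p_1U^*uUp_1+1-p_1$ is Fredholm with index $\operatorname{Ind}(p_0,u)$. Since $\mathbf 1_I(\widetilde H)=Up_1U^*$, this index equals $\operatorname{Ind}(\mathbf 1_I(\widetilde H),u)$.

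**Edge.** The function $\zeta=e^{-2\pi i\chi}-1$ lies in $C_c^\infty$, and $|\zeta|\le C|\chi^2-\chi|$. Put $Y=\zeta(H^{\rm TB})$ and $\Theta_L=\mathbf 1_{|n_1|\le L}$. By hypothesis, $\Theta_LY$ and $\Theta_LY^*$ are compact.

Since $Y$ is a norm limit of finite-range operators, $[\Lambda,Y]=\lim_L[\Lambda,\Theta_LY\Theta_L]$ is compact. Hence $1+\Lambda Y\Lambda$ is unitary modulo compacts. By (19) with $\mathcal S=\{|n_1|>L\}$, both $(\Lambda\Phi-\Phi\Lambda)Y$ and $(\Lambda\Phi-\Phi\Lambda)Y^*$ are compact.

For small $\varepsilon$ we have $\zeta(\widetilde H)=U\zeta(\widehat H)U^*$. Fourier inversion and Duhamel's formula give $\|\zeta(\widehat H)-Y\|\le C_\chi\varepsilon$. Using $\|U-\Phi\|\le\varepsilon$, we conclude that
$$1+\Lambda\zeta(\widetilde H)\Lambda=1+U\Lambda Y\Lambda U^*+\text{compact}+O_\chi(\varepsilon).$$
The two edge indices are therefore equal. ∎

### Proof of Corollary C

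**Part 1.** We have $\rho(d)=\langle\varphi_1,(E_1-H_0)\tau_d\varphi_1\rangle$ and $\tau_d^*=\tau_{-d}$. So $\rho(-d)=\overline{\rho(d)}$ for every well. If $v$ is invariant under a quarter turn, this rotation multiplies $\varphi_1$ by a phase, so it leaves $\rho$ invariant. The four nearest-neighbour values of $\rho$ are thus equal and real.

**Part 2.** Conjugation by $e^{i\theta\cdot n}$, for a suitable $\theta$, makes both hopping amplitudes positive. Call them $\rho_1\ge\rho_2>0$, and put $\mu=\rho_2$ and $s=(\rho_1^2+\rho_2^2)^{1/2}$.

Then $T^\ell$ is the anisotropic Harper operator with flux $\pm2\pi/3$. Its $3\times3$ Bloch matrix has characteristic polynomial
$$z^3-3s^2z-2\rho_1^3\cos k_1-2\rho_2^3\cos k_2.$$
We have $2(\rho_1^3+\rho_2^3)\le2s^3-(2-\sqrt2)s\rho_2^2$. For $|x|\le\rho_2/3$,
$$|(s+x)^3-3s^2(s+x)|=|2s^3-3sx^2-x^3|\ge2s^3-\tfrac{10}{27}s\rho_2^2 .$$
Since $\frac{10}{27}<2-\sqrt2$, the points $\pm s$ are at distance at least $\rho_2/3$ from the spectrum.

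Thus the three bands are separated for all positive $\rho_1,\rho_2$. By continuity, the index of the lowest band equals its value at $\rho_1=\rho_2$. There the Chern number is $\pm1$ [TKNN], and the index equals the Chern number up to sign [BES].

Apply Theorem B and Proposition 1(2) with $I=(-4s/\mu,-s/\mu)$ and $K=3$. This is allowed for large $a_0$, because $4s/\mu\le e^{\lambda(\delta a^2+Ca)}<1/\varepsilon$ by (5). ∎

## 7. Proof of Theorem D

**The threshold.** Put $\kappa^2=\|v\|_\infty$ and $\Delta(a)=2S(a-r_0)-S(a)$. For $a\ge2r_0$,
$$\Delta'(a)=\sqrt{(a-r_0)^2+4\kappa^2}-\sqrt{a^2/4+\kappa^2}>0 .$$
Strict convexity of $S$ gives $\Delta(2r_0)<0$. At $a=(2+\sqrt2)r_0$ we have $a^2=2(a-r_0)^2$. Since $S(r)/r^2$ is strictly decreasing, $\Delta(a)>0$ there. This proves the claims about $a_*$.

**Asymptotics of $g$.** Write $\varphi=\varphi_1$ and $E=E_1$. Clearly $E\ge-\kappa^2\lambda^2$. Testing $h$ with $\tau_xe^{-\lambda|\cdot|^2/4}$ at Lebesgue points $x$ of $v$ shows that $E/\lambda^2\to-\kappa^2$. Laplace's principle in (3) then gives, as in [Mo],
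$$-\lambda^{-1}\log g(r)\to\min_{s>0}\Big[\frac{r^2(1+2s)}4+\frac{\kappa^2}2\log\frac{1+s}s\Big]=S(r).\tag{20}$$
For the last equality, note that the minimizer satisfies $s(1+s)=\kappa^2/r^2$. So the minimum has $r$-derivative $\sqrt{r^2/4+\kappa^2}$, and it tends to $0$ as $r\to0$.

**Exact formulas.** Take $\varphi$ real, and put $f=-V_0\varphi$. Let $j$ be the regular radial solution of $(H_0-E)j=0$ with $j(0)=1$, and put $\Gamma=\int fj\in\mathbb R$.

Suppose $(H_0-E)w=0$ near the disc $|x|\le r_0$. The angular mean of $w$ is then $w(0)j$, so $\int fw=\Gamma w(0)$. Apply this to $w=G_E(\cdot,x)$ and then to $w=\tau_d\varphi$:
$$\varphi(x)=\Gamma g(|x|)\quad(|x|>r_0),\qquad\rho(d)=-\Gamma^2g(|d|)\quad(|d|>2r_0).$$
The first formula is also in [FSW1, B+]. Uniqueness for the radial ODE gives $\Gamma\ne0$. Hence $\mu=-\Gamma^2g(a)<0$.

By (3), $e^{\lambda r^2/4}g(r)$ is decreasing. So (6) gives
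$$\|X\|\le C|\Gamma|\,g(a-r_0),\qquad\|T\|\le C|\mu|,\qquad\|T-T^\ell\|\le C|\mu|e^{-\lambda(\ell^2-1)a^2/4}.$$
For fixed $a>2r_0$ and large $\lambda$, Proposition 4 applies. Since $N=1$, (16) becomes
$$U^*\widetilde HU=\mu^{-1}Q^{-1/2}(T+B)Q^{-1/2},\qquad B=X^*VX-(VX)^*(H-E)^{-1}(1-P)VX.\tag{21}$$

**Part 1.** In the ratio $\|X\|^2/|\mu|$ the unknown constant $\Gamma$ cancels. By (20),
$$\frac{\|B\|}{|\mu|}\lesssim\frac{g(a-r_0)^2}{\gamma\,g(a)}=e^{-\lambda\Delta(a)+o(\lambda)}.$$
This is exponentially small when $a>a_*$. So are $\|Q-1\|$, $\|U-\Phi\|$, $\|U-J^*\|$ and $|\mu|/\gamma$, uniformly in $\mathbb G$. Now (21) proves part 1.

**Part 2.** By (18), $H-E>0$ on $\operatorname{Ran}(1-P)$. Since $V\le0$, the two terms of $B$ in (21) have the same sign. Hence $-B\ge X^*|V|X$.

Fix $\epsilon>0$ with $2S(a-r_0+2\epsilon)<S(a)$, and choose distinct $n,m\in\mathbb G$ with $|n-m|<a+\epsilon$. The well is radial and its essential support has radius $r_0$. So $|v(\cdot-m)|$ has positive integral over $\{|x-n|\le a-r_0+2\epsilon\}$. Consequently, for some $c'>0$ independent of $\lambda$,
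$$\frac{\|B\|}{|\mu|}\ge\frac1{|\mu|}\int|V_m|\,|\tau_n\varphi|^2\ge c'\,\frac{g(a-r_0+2\epsilon)^2}{g(a)}\longrightarrow\infty .$$
By (21), the norm of $\widehat H=U^*\widetilde HU$ tends to infinity.

Suppose that $(\widetilde H-i)^{-1}-J^*(H'_\lambda-i)^{-1}J\to0$ along some sequence. Conjugating by $U$ and using $\|JU-1\|\to0$ gives
$$(\widehat H-i)^{-1}-(H'_\lambda-i)^{-1}\to0.$$
Since $H'_\lambda-i$ is uniformly bounded, a Neumann series shows that $\widehat H-i$ stays bounded along the sequence. This is a contradiction. ∎

## References

- [B+] K. Buck, C. L. Fefferman, J. Gómez-Serrano, A. Hayat, J. Shapiro, M. I. Weinstein, *Double-wells in a strong magnetic field: absence of tunneling for infinitely many values of the coupling constant*, arXiv:2609.21078.
- [BES] J. Bellissard, A. van Elst, H. Schulz-Baldes, *The noncommutative geometry of the quantum Hall effect*, J. Math. Phys. 35 (1994).
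- [Ca] U. Carlsson, *An infinite number of wells in the semi-classical limit*, Asymptotic Anal. 3 (1990).
- [FH] R. Froese, I. Herbst, *Exponential bounds and absence of positive eigenvalues for N-body Schrödinger operators*, Comm. Math. Phys. 87 (1982).
- [FKSW] C. L. Fefferman, S.-Y. Kwon, J. Shapiro, M. I. Weinstein, *Average lower bound on magnetic double-well tunneling with asymptotically large well separation*, arXiv:2610.26637.
- [FM] S. Fournais, L. Morin, *Magnetic tunneling between disc-shaped obstacles*, arXiv:2411.12384.
- [FSW1] C. L. Fefferman, J. Shapiro, M. I. Weinstein, *Lower bound on quantum tunneling for strong magnetic fields*, SIAM J. Math. Anal. 54 (2022).
- [FSW2] C. L. Fefferman, J. Shapiro, M. I. Weinstein, *Magnetic double-wells: absence of tunneling*, arXiv:2509.02857.
- [FSW3] C. L. Fefferman, J. Shapiro, M. I. Weinstein, *Magnetic double-wells: lower bounds on tunneling*, arXiv:2511.13470.
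- [HK] B. Helffer, A. Kachmar, *Quantum tunneling in deep potential wells and strong magnetic field revisited*, arXiv:2208.13030.
- [HKS] B. Helffer, A. Kachmar, M. Persson Sundqvist, *Flux and symmetry effects on quantum tunneling*, arXiv:2307.06712.
- [HS] B. Helffer, J. Sjöstrand, *Multiple wells in the semi-classical limit I*, Comm. PDE 9 (1984).
- [Mo] L. Morin, *Tunneling effect between radial electric wells in a homogeneous magnetic field*, arXiv:2309.15713.
- [SW] J. Shapiro, M. I. Weinstein, *Tight-binding reduction and topological equivalence in strong magnetic fields*, Adv. Math. 403 (2022); arXiv:2010.12097.
- [TKNN] D. J. Thouless, M. Kohmoto, M. P. Nightingale, M. den Nijs, *Quantized Hall conductance in a two-dimensional periodic potential*, Phys. Rev. Lett. 49 (1982).
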